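# Without Cloning: Deciding Quantum Refereed Games at the Speed of Grover Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the quantum query complexity of one-turn quantum refereed games with small constant error, up to logarithmic factors. In such a game, two competing players each send a quantum state of dimension at most $d$ to a referee, who measures the states jointly and names a winner. We show that if one player can win with probability at least $19/20$, then that player can be identified with $\tilde O(\sqrt d)$ calls to the referee and polylogarithmically many registers. This matches the lower bound for unstructured search. Earlier square-root speedups require one of the players to be classical, because they reuse stored samples of play. Our algorithm instead lets its quantum samples be disturbed, and protects only a counting observable. For arbitrary games, the same method approximates the value and prepares near-optimal strategies with nearly linearly many calls and similarly small memory. Whether the square-root bound holds for every gap remains open.

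## I. Introduction

In a one-turn quantum refereed game, two players send quantum states to a referee, whose joint measurement decides the winner. These games are the quantum counterpart of zero-sum matrix games. They define the complexity class $\mathrm{QRG}(1)$ [1], [2], and solving one is a semidefinite program whose primal and dual variables are both density matrices.

When at least one player is classical, quantum computers solve such games about as fast as they can search the strategy space. Building on the sampling method of [3], the algorithms of [4]–[6] approximate the value of an $m\times n$ matrix game to constant accuracy with $\tilde O(\sqrt m+\sqrt n)$ queries. The closest results to ours are the quantum semidefinite programming solvers of [7], [8]. They obtain the same bound when one player has $m$ classical actions and the other chooses a state of dimension $n$.

Games with two quantum players are usually solved by matrix multiplicative weights [9]. For accuracy $\varepsilon$ in dimension $d$, this takes $O(\varepsilon^{-2}\log d)$ iterations [1], or $O(\varepsilon^{-1}\log d)$ with optimistic updates [10], and payoff-based versions are also available [11]. However, all these methods keep a classical description of the current strategies. To the best of our knowledge, no algorithm with $o(d)$ queries was known for this setting.

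The difficulty in transferring the sampling approach is that quantum samples cannot be reused freely. For instance, if the referee runs a swap test, the best response to a pure state is that same state, so producing it from stored copies must disturb them. Regenerating the stored copies for each new sample has a cost that is exponential in the number of iterations.

In this paper, we replace sampling by search. A player builds a *pool* of $O(\log d)$ registers, one at a time. An observable on the pool counts the opposing strategies that may still beat it, and a new register is accepted only if this count stays small. The resulting method has three features:

1. It is *coherent:* no strategy is ever described classically.
2. It is *tolerant of disturbance:* the guarantees hold for every state of the pool with a small count, however entangled.
3. It is *query-optimal* for referees with error at most $1/20$, up to logarithmic factors.

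Several ingredients have familiar ancestors. The count uses the binomial potential of boosting by majority [12], and greedy constructions of sparse strategies go back to [13]. Counting quantum witnesses by a trace appears in [14], and learning by postselection in [15]. Searching only among the strategies that beat a small sample is an idea of Clarkson [16], and alternately shrinking two candidate sets is reminiscent of [17]. All circuits are built with the singular value transformations of [18]. The new steps are a comparison inequality for coherently counted matches (Lemma 2), and an operator that narrows the search while approximately preserving a winning strategy (Lemma 3).

### Paper outline and summary of results

Section II describes the model. Section III introduces the counting potential and uses it to solve arbitrary games in polylogarithmic memory (Theorem 1). Section IV contains our main result, the optimal bound for bounded-error referees (Theorem 2). Section V states what remains open. All proofs are collected in the appendix.

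## II. Game Model

Alice and Bob hold registers of dimensions $d_A,d_B\ge2$, both powers of two, and we set $d=\max\{d_A,d_B\}$. The referee is a unitary $R$ that acts on these registers and on a workspace $\mathsf W$ of $w\ge1$ qubits. The workspace starts in the state $|0\rangle$, and after $R$ is applied its first qubit names the winner. A *query* is one use of $R$ or $R^\dagger$.

To treat the players symmetrically, we call one of them the *builder* and the other the *opponent*. Their registers are $\mathsf X$ and $\mathsf Y$, with dimensions $d_X$ and $d_Y$. Let $P_{\mathrm{opp}}$ project onto the output "the opponent wins", and put
$$\Pi=R^\dagger P_{\mathrm{opp}}R,\qquad G=\langle0|_{\mathsf W}\,\Pi\,|0\rangle_{\mathsf W}.$$
Thus $0\preceq G\preceq I$. The *loss* of a strategy $\rho$ of the builder is
$$\ell(\rho)=\max_\sigma\operatorname{tr}[G(\rho\otimes\sigma)],\qquad \ell^*=\min_\rho\ell(\rho),\tag{1}$$
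where $\rho$ and $\sigma$ range over density matrices. By the minimax theorem, the optimal losses of the two players sum to $1$. The *value* $v$ of the game is Alice's optimal winning probability, which equals Bob's optimal loss.

We use the following conventions:

1. Identity factors in tensor products are omitted.
2. For Hermitian $Z$, the symbol $[Z\le a]$ denotes the span of the eigenvectors with eigenvalue at most $a$.
3. The vector $|\Omega\rangle=\sum_x|x\rangle|x\rangle$ lives on a register and a *partner* register of the same dimension. We write $|\rho\rangle=(\sqrt\rho\otimes I)|\Omega\rangle$.
4. A circuit $U$ *implements* a possibly rectangular operator $M$ if $M=(I\otimes\langle0|)U(I\otimes|0\rangle)$. Running $U$ *succeeds* if the output ancillas are found in $|0\rangle$.

Implemented operators are contractions. By standard constructions, they are closed under products, adjoints, convex combinations and multiplication by scalars in $[0,1]$.

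## III. Boosting with a Quantum Pool

### A. The counting potential

Fix numbers $0\le p<q\le1$ and a pool size $T$. Suppose the builder holds registers $\mathsf X_1,\dots,\mathsf X_t$, where $0\le t\le T$. We let a single *probe* register $\mathsf Y$ play against each of them in turn, with a fresh workspace for each match. Write $\Pi_s$ and $G_s$ for the operators of match $s$. The record of play is the ordered product of matrix exponentials
$$W_t(z)=z^{\Pi_t}\cdots z^{\Pi_1}=\sum_{k=0}^tW_{t,k}\,z^k,\qquad z^{\Pi}=I-\Pi+z\Pi.\tag{2}$$
The coefficient $W_{t,k}$ is the amplitude for the probe to win exactly $k$ matches when only the total is recorded. Indeed, for each match, apply $R$, increment a counter if the probe has won, and apply $R^\dagger$. This realizes the isometry $\xi\mapsto\sum_k|k\rangle\otimes W_{t,k}\xi$ with $2t$ queries.

We weight the counter by the binomial tail
$$\phi_t(k)=\mathbb P\big(k+\mathrm{Bin}(T-t,p)>qT\big),$$
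and define
$$E_t=\sum_k\phi_t(k)\,\langle0|W_{t,k}^\dagger W_{t,k}|0\rangle,\qquad Z_t=\operatorname{tr}_{\mathsf Y}E_t,\tag{3}$$
where $|0\rangle$ is the initial state of all workspaces. Then $0\preceq E_t\preceq I$, and $Z_t$ is an observable on the pool alone. For a classical game with a deterministic referee, $Z_T$ is the number of opposing pure strategies that beat more than $qT$ members of the pool. By Hoeffding's inequality, the scalar $Z_0$ satisfies
$$Z_0\le d\,e^{-2(q-p)^2T}.\tag{4}$$

Our first lemma says that adding a register with loss at most $p$ does not increase the potential on average. The new register is allowed to depend on another quantum system.

**Lemma 1.** *Let $t<T$, let $\mathcal S,\mathcal R$ be finite-dimensional auxiliary spaces, and let $L:\mathcal S\to\mathsf X_{t+1}\otimes\mathcal R$ be a linear map such that*
$$L^\dagger G_{t+1}L\preceq p\,L^\dagger L\otimes I_{\mathsf Y}.\tag{5}$$
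*Then $L^\dagger Z_{t+1}L\preceq Z_t\otimes L^\dagger L$.*

The matches disturb the probe, so it is not obvious that a small potential says anything about an undisturbed opponent. The next lemma supplies this link. Put $\bar G=T^{-1}\sum_{s=1}^TG_s$.

**Lemma 2.** *Every vector $\xi$ of the pool, the probe and any auxiliary system satisfies*
$$\|\bar G\xi\|\le q\|\xi\|+2\sqrt T\,\|E_T^{1/2}\xi\|.\tag{6}$$
*Consequently, if the state of the pool is supported on $[Z_T\le a]$, then a uniformly random register of the pool is a strategy with loss at most $q+2\sqrt{Ta}$.*

*Proof:* See Appendix A for both lemmas. ∎

### B. Filtering and searching

The counting circuit, followed by a rotation controlled on the counter, implements
$$B_t:\ \xi\mapsto\sum_k\sqrt{\phi_t(k)}\,|k\rangle\otimes W_{t,k}(\xi\otimes|0\rangle),\qquad B_t^\dagger B_t=E_t.$$
Replacing $\phi_t$ by $1-\phi_t$ shows that $I-E_t$ can be implemented too. Starting the probe maximally entangled with a partner implements
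$$V_t=d_Y^{-1/2}B_t(I\otimes|\Omega\rangle),\qquad V_t^\dagger V_t=Z_t/d_Y.\tag{7}$$

We process these operators with the following known result.

**Fact** ([18, Corollary 18, Lemmas 22, 25 and 29, Theorem 30]). *Let $V$ be an implemented operator, and let $s>0$, $1<\lambda\le2$ and $0<\zeta<1/2$. There are contractions of the following forms:*

- *(Q1) $\mathsf{Fil}(V;s)=f(V^\dagger V)$, where $f$ is real, equals $1$ on $[0,s^2]$ and vanishes on $[\lambda s^2,\infty)$.*
- *(Q2) $\mathsf{Amp}(V;s)$, which agrees with $V/(2s)$ on $[V^\dagger V\le s^2]$.*
- *(Q3) $\mathsf{Iso}(V;s)=Vg(V^\dagger V)$, where $g(x)=x^{-1/2}$ for $x\ge s^2$.*

*Each is within $\zeta$, in operator norm, of a singular value transform of $V$ by a polynomial that does not depend on $V$ and has degree*
$$m=O\Big(\frac{1+1/s}{\lambda-1}\log\frac{2+1/s}{\zeta}\Big).$$
*This transform is implemented with $O(m)$ uses of the circuit for $V$ and its inverse, $O(m)$ phase shifts conditioned on the ancillas, and $O(1)$ further qubits. Replacing $V$ by a contraction at distance $\delta$ changes the transform by at most $4m\sqrt\delta$.*

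The exact operators in (Q1)–(Q3) are obtained by rounding the values of the polynomials in [18]. The case $s>1/4$ reduces to $s=1/4$ by rescaling $V$.

From now on we set
$$\lambda=2^{1/(3T)},\qquad F(Z_t;a)=\mathsf{Fil}\big(V_t;\sqrt{a/d_Y}\big).$$
The filter $F(Z_t;a)$ is the identity on $[Z_t\le a]$, and its range lies in $[Z_t\le\lambda a]$. It costs $\tilde O(1+\sqrt{d/a})$ queries. Throughout, $\tilde O$ hides factors polynomial in $T$ and $\log d$, and $\zeta$ is inverse polynomial in $T$ and $d$.

### C. Solving arbitrary games

The first algorithm searches the builder's whole strategy space for a register that keeps the potential small.

> **Algorithm 1: Pool boosting.**
>
> **Parameters:** a target loss $p\ge0$ and an accuracy $\varepsilon>0$, with $p+\varepsilon\le1$.
>
> **Initialize:** set $q=p+\varepsilon/2$. Let $T$ be the least positive integer with $de^{-\varepsilon^2T/2}\le\varepsilon^2/(128T)$. Set $a_0=\varepsilon^2/(128T)$, $\nu=1/(10T)$ and $s=(6Td_X)^{-1/2}$.
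>
> **For** $t=0,\dots,T-1$:
>
> 1. Set $a=\lambda^{3t}a_0$. With $|\Omega\rangle$ on $\mathsf X_{t+1}$ and its partner, put
> $$M=F(Z_{t+1};\lambda^2a)\,\big(F(Z_t;a)\otimes d_X^{-1/2}|\Omega\rangle\big).$$
> 2. Run $\mathsf{Iso}(M;s\sqrt\nu)$. If it does not succeed, stop and report failure.
>
> **Output** a uniformly random register of the pool.

**Theorem 1.** *Algorithm 1 uses $\sqrt{d_Ad_B}\,\mathrm{poly}(\varepsilon^{-1}\log d)$ queries and $w\,\mathrm{poly}(\varepsilon^{-1}\log d)$ qubits. Moreover:*

*i) If $\ell^*\le p$, it succeeds with probability at least $4/5$. Conditioned on success, its output has loss at most $p+\varepsilon$.*

*ii) If $\ell^*>p+\varepsilon$, it succeeds with probability at most $10^{-4}\varepsilon^2$.*

*Hence the value of any game can be estimated within $\varepsilon$, with probability at least $2/3$, under the same resource bounds.*

*Proof:* See Appendix C. ∎

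*a) Memory:* The algorithm holds only $T=O(\varepsilon^{-2}\log(d/\varepsilon))$ pool registers. By comparison, a classical description of a generic pure strategy takes $\Omega(d_X)$ bits at constant accuracy.

*b) The product of two square roots:* Each insertion makes about $\sqrt{d_X}$ attempts, and each attempt is checked at a cost of about $\sqrt{d_Y}$. The next section makes these two factors compensate for each other.

## IV. The Case of Bounded-Error Referees

We now assume that one of the players, the *winner*, has a strategy with loss at most $1/20$:
$$v\ge19/20\quad\text{or}\quad v\le1/20.\tag{H}$$

The idea is for the players to take turns as the builder. If the opponent's last pool is beaten by only about $a$ strategies, then the builder need only search among those, which takes about $\sqrt a$ attempts. Checking the builder's own potential against a threshold of order $a$ costs about $\sqrt{d/a}$. The product is $\sqrt d$ at every scale, so we can halve $a$ at each turn until one player fails.

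For the rest of this section, we fix
$$p=0.46,\qquad q=0.48,\qquad n=5000\,T,$$
where $T=O(\log d)$ is the least positive integer with $e^{T/1250}\ge8\cdot10^4\,Td$.

Suppose the opponent holds a full pool $\mathsf Y_1,\dots,\mathsf Y_T$. Write $\bar G',E',Z',B',V'$ for the operators $\bar G,E_T,Z_T,B_T,V_T$ with the roles of the players exchanged. Their probe is a register $\mathsf X$ of the builder's type, and
$$I-\bar G'=\frac1T\sum_{s=1}^TG_{\mathsf X\mathsf Y_s}.\tag{8}$$
Define
$$D=\bar G'(I-E')^n,\qquad K_1=\sum_{j=0}^{9}\sum_{i=0}^{n-1}D^j\,\bar G'\,(I-E')^i,\qquad K=K_1E'.\tag{9}$$
Because of its right factor $E'$, the operator $K$ passes few strategies when $Z'$ is small. Nevertheless, it approximately preserves every winning strategy, whatever the state of the opponent's pool.

**Lemma 3.** *If $\ell(\rho)\le1/20$, then every vector $u$ of the opponent's pool satisfies*
$$\|(K-I)(u\otimes|\rho\rangle)\|\le0.45\,\|u\|.$$

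*Proof:* See Appendix D. ∎

The operator $K_1/(10n)$ is an average of products of implemented operators, so it costs $\mathrm{poly}(T)$ queries. For $b>0$, we define the *proposal*
$$N_b=\frac{K_1}{10n}\,B'^{\dagger}\,\mathsf{Amp}\big(V';\sqrt{b/d_X}\big).$$
It costs $\tilde O(1+\sqrt{d/b})$ queries. By (7) and (Q2),
$$N_bu=\frac{K(u\otimes|\Omega\rangle)}{20n\sqrt b}\qquad\text{for all }u\in[Z'\le b].\tag{10}$$
The probe created by $N_b$ will become the next register of the builder's pool.

> **Algorithm 2: Alternating pool boosting.**
>
> **Initialize:** set $J=1+\lceil\log_2(10^4Td)\rceil$ and $\nu=1/(10JT)$. Give Bob a pool of $T$ registers in the state $|0\rangle$.
>
> **For** each stage $j=1,\dots,J$:
>
> 1. The builder is Alice if $j$ is odd and Bob otherwise. The builder starts a new, empty pool. Primes refer to the opponent's most recent pool.
> 2. **For** $t=0,\dots,T-1$:
>    - Set $a=\lambda^{3t}\,2^{-j-1}d$, $b=4\lambda a$ and $s=(9600\,Tn^2b)^{-1/2}$.
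>    - Put
>    $$M=\big[F(Z_{t+1};\lambda^2a)\otimes F(Z';b)\big]\,N_b\,\big[F(Z_t;a)\otimes F(Z';4a)\big].$$
>    - Run $\mathsf{Iso}(M;s\sqrt\nu)$. If it does not succeed, stop and declare the opponent the winner.
>
> **Output** an arbitrary answer if no step has failed.

**Theorem 2.** *Under (H), Algorithm 2 identifies the winner with probability at least $2/3$. It uses $\sqrt d\,\mathrm{polylog}(d)$ queries, $w\sqrt d\,\mathrm{polylog}(d)$ further gates and $w\,\mathrm{polylog}(d)$ qubits.*

*Conversely, every quantum algorithm for this task makes $\Omega(\sqrt d)$ queries, even if $v\in\{0,1\}$. The query complexity is therefore $\tilde\Theta(\sqrt{d_A}+\sqrt{d_B})$.*

*Proof:* See Appendix D. ∎

We comment on three aspects of this result.

*a) Disturbance of the old pool:* An insertion may change the opponent's pool substantially, and the algorithm never restores it. The filter $F(Z';b)$ keeps its count small, and this is the only property of that pool which the analysis uses.

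*b) Refereed proof systems:* Suppose a problem has a one-turn quantum refereed game with $k$-qubit messages and error at most $1/20$. By Theorem 2, it has quantum circuits of polynomial width and of size $2^{k/2}$ times a polynomial. Apart from the calls to the referee, these circuits depend only on the register sizes.

*c) On the constant $1/20$:* We have not optimized this constant, but it cannot be changed for free. Reducing the error by parallel repetition raises $d$ to a power. For a referee with error $1/3$, our best bound is thus that of Theorem 1.

## V. Conclusions and Perspectives

We have shown that one-turn quantum refereed games with error at most $1/20$ can be decided as fast as the larger strategy space can be searched, up to logarithmic factors. For arbitrary games, we approximated the value and prepared near-optimal strategies with about $\sqrt{d_Ad_B}$ queries. Both algorithms use only polylogarithmically many registers.

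Two questions are left open. The first is whether $\tilde O(\sqrt d)$ queries suffice for every constant gap. Lemma 3 does not extend to that regime, because much of an optimal strategy may then lie among states that lose to the opponent's pool. The second is whether a winning strategy can be prepared at the cost given in Theorem 2, since Algorithm 2 only identifies the winner.

## Appendix: Technical Proofs

We first prove the two properties of the potential. We then analyze a single insertion and the effect of approximate circuits, and finally deduce the two theorems.

### A. The counting potential

*Proof of Lemma 1:* By (2),
$$W_{t+1,k}=(I-\Pi_{t+1})W_{t,k}+\Pi_{t+1}W_{t,k-1},$$
where $W_{t,k}=0$ unless $0\le k\le t$. The two terms have orthogonal ranges. Writing $\phi=\phi_{t+1}$, we obtain
$$\sum_k\phi(k)W_{t+1,k}^\dagger W_{t+1,k}=\sum_kW_{t,k}^\dagger\Big[\phi(k)I+\big(\phi(k+1)-\phi(k)\big)\Pi_{t+1}\Big]W_{t,k}.$$
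The operators $W_{t,k}$ do not act on $\mathsf X_{t+1}$ or on the last workspace. Compress that workspace to $|0\rangle$ and conjugate by $L$. Since $\phi$ is nondecreasing, (5) shows that the bracket becomes at most
$$\big[(1-p)\phi(k)+p\,\phi(k+1)\big]L^\dagger L=\phi_t(k)\,L^\dagger L.$$
Hence $L^\dagger E_{t+1}L\preceq E_t\otimes L^\dagger L$, and tracing out $\mathsf Y$ proves the claim. ∎

*Proof of Lemma 2:* We use Bernstein's inequality [19]: a complex polynomial $h$ of degree at most $r$ satisfies $|h'(1)|\le r\max_{|z|=1}|h(z)|$. Taking inner products with unit vectors extends it to vector-valued polynomials.

Let $c_k=W_{T,k}(\xi\otimes|0\rangle)$ and $f(z)=\sum_kc_kz^k$. Each factor in (2) is unitary when $|z|=1$ and equals $I$ at $z=1$. Therefore
$$\|f(z)\|=\|\xi\|\quad\text{for }|z|=1,\qquad f'(1)=\sum_{s=1}^T\Pi_s(\xi\otimes|0\rangle).$$
Since $\phi_T(k)$ is the indicator of $k>qT$, the Cauchy–Schwarz inequality gives
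$$\tau:=\sum_{k>qT}\|c_k\|\le\sqrt T\,\|E_T^{1/2}\xi\|.$$

The truncation $h(z)=\sum_{k\le qT}c_kz^k$ has norm at most $\|\xi\|+\tau$ on the unit circle, so $\|h'(1)\|\le qT(\|\xi\|+\tau)$. Also, $\|f'(1)-h'(1)\|\le T\tau$. It follows that
$$\|f'(1)\|\le qT\|\xi\|+2T\tau.$$
Projecting the workspaces onto $|0\rangle$ maps $f'(1)$ to $T\bar G\xi$, which proves (6).

For the second claim, let $\omega$ be the state of the pool and let $\bar\rho$ be the average of its one-register marginals. Given a state $\sigma$ of the probe, let $\xi$ purify $\omega\otimes\sigma$. Since $\sigma\preceq I$, we have $\|E_T^{1/2}\xi\|^2\le\operatorname{tr}(\omega Z_T)\le a$. Thus
$$\operatorname{tr}[G(\bar\rho\otimes\sigma)]=\langle\xi,\bar G\xi\rangle\le q+2\sqrt{Ta}.\qquad∎$$

### B. A single insertion

We have $|\rho\rangle=(I\otimes\sqrt\rho^{\,\mathsf T})|\Omega\rangle$, and $\sqrt\rho^{\,\mathsf T}$ is a contraction. Hence every operator $C$ that does not act on the partner register satisfies
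$$\|C(u\otimes|\Omega\rangle)\|\ge\|C(u\otimes|\rho\rangle)\|.\tag{11}$$
This lets the analysis use an optimal strategy that the algorithm does not know.

**Lemma 4.** *i) If $L$ satisfies (5) and $u\in[Z_t\le\lambda a]\otimes\mathcal S$, then*
$$\|F(Z_{t+1};\lambda^2a)\,Lu\|^2\ge\frac{\|Lu\|^2}{6T}.$$

*ii) Let $P$ be an orthogonal projector with $M^\dagger M\succeq s^2P$, and let $S=\mathsf{Iso}(M;s\sqrt\nu)$. Then $PS^\dagger SP\succeq(1-\nu)P$.*

*Proof:* For i), Lemma 1 gives
$$\langle Lu,Z_{t+1}Lu\rangle\le\langle u,(Z_t\otimes L^\dagger L)u\rangle\le\lambda a\|Lu\|^2.$$
By Markov's inequality, at least a fraction $1-1/\lambda$ of $\|Lu\|^2$ lies in $[Z_{t+1}\le\lambda^2a]$. The filter is a function of $Z_{t+1}$ that equals $1$ there. Finally, $1-1/\lambda\ge1/(6T)$, because $1-2^{-x}\ge x/2$ on $[0,1]$.

For ii), let $Q$ be the spectral projector of $M^\dagger M$ for the eigenvalues below $\nu s^2$. Then
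$$s^2QPQ\preceq QM^\dagger MQ\preceq\nu s^2I,$$
so $\|PQP\|=\|QPQ\|\le\nu$. By (Q3), $S^\dagger S\succeq I-Q$, and the claim follows. ∎

It remains to account for approximate circuits. Let $S_1,S_2,\dots$ be the exact operators $\mathsf{Iso}(M;s\sqrt\nu)$ of either algorithm, and put $\psi_i=S_i\cdots S_1\psi_0$, where $\psi_0$ is the initial state. Partner registers and abandoned pools are kept as spectators. Let $\tilde\psi_i$ be the corresponding unnormalized vector for the actual circuits. The first $i$ steps then succeed with probability $\|\tilde\psi_i\|^2$.

Each $M$ is a product of contractions, at most five of which are approximated. By the Fact, each step is therefore implemented within $\zeta+4m\sqrt{5\zeta}$, where $m\le\mathrm{poly}(T,d)\log(1/\zeta)$. These errors add up over $\mathrm{poly}(T,\log d)$ steps. Thus, for any prescribed $\eta\ge1/\mathrm{poly}(T,d)$, an inverse polynomial choice of $\zeta$ ensures
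$$\|\tilde\psi_i-\psi_i\|\le\eta\qquad\text{for all }i.\tag{12}$$

### C. Arbitrary games

*Proof of Theorem 1:* We claim that $\psi_t\in[Z_t\le\lambda^{3t}a_0]$ for all $t$. For $t=0$, this follows from (4). For later steps, the range of $\mathsf{Iso}(M;\cdot)$ lies in the range of $M$, and the last filter confines that range to $[Z_{t+1}\le\lambda^3a]$.

In particular, $\psi_T\in[Z_T\le2a_0]$. If $\psi_T\ne0$, Lemma 2 shows that its normalization yields a strategy with loss at most
$$q+2\sqrt{2Ta_0}=p+3\varepsilon/4.\tag{13}$$
Take $\eta=\varepsilon/100$ in (12). If $\ell^*>p+\varepsilon$, then (13) forces $\psi_T=0$. The success probability is then at most $\eta^2$, which proves ii).

Now suppose that $\ell(\rho)\le p$ for some $\rho$. Then $L=|\rho\rangle$ satisfies (5) with $\mathcal S=\mathbb C$. For any vector $u$, the vector $F(Z_t;a)u$ lies in $[Z_t\le\lambda a]$. By (11) and Lemma 4 i),
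$$\|Mu\|^2\ge\frac{\|F(Z_t;a)u\|^2}{6Td_X}\ge s^2\|Pu\|^2,$$
where $P$ projects onto $[Z_t\le a]$. Lemma 4 ii) now gives $\|\psi_T\|^2\ge(1-\nu)^T\ge9/10$. By (12), the actual success probability exceeds $4/5$. Moreover, the normalizations of $\psi_T$ and $\tilde\psi_T$ are at distance less than $\varepsilon/4$. Together with (13), this proves i).

Each step uses $M$ and its inverse $\tilde O(\sqrt{d_X})$ times. Since $a\ge a_0\ge1/\mathrm{poly}(T)$, each use costs $\tilde O(\sqrt{d_Y})$ queries. The singular value transforms reuse their ancillas, so the whole circuit has $w\,\mathrm{poly}(T,\log d)$ qubits.

To estimate $v$, we may assume that $1/\varepsilon$ is an integer. Run the algorithm with Bob as the builder for $p=0,\varepsilon,\dots,1-\varepsilon$. Return the least $p$ that succeeds, or $1$ if none does. With probability at least $4/5-10^{-4}\varepsilon$, no $p<v-\varepsilon$ succeeds, while the least grid point $p\ge v$ does succeed if there is one. On this event, the answer is within $\varepsilon$ of $v$. ∎

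### D. Bounded-error referees

*Proof of Lemma 3:* For $x\in[0,1]$, we have $x(1-x)^{2n}\le1/(2n)$. Applying (6) to the opponent's pool and the vector $(I-E')^n\xi$ therefore gives
$$\|D\|\le q+2\sqrt{T/(2n)}=0.48+0.02=1/2.$$
The inner sum in (9) telescopes:
$$\bar G'\sum_{i=0}^{n-1}(I-E')^iE'=\bar G'-D=(I-D)-(I-\bar G').$$
Hence
$$K-I=-D^{10}-\sum_{j=0}^9D^j(I-\bar G').$$

Let $\xi=u\otimes|\rho\rangle$. By (8) and the bound $0\preceq I-\bar G'\preceq I$,
$$\|(I-\bar G')\xi\|^2\le\langle\xi,(I-\bar G')\xi\rangle\le\|u\|^2/20.$$
We conclude that $\|(K-I)\xi\|\le(2^{-10}+2/\sqrt{20})\|u\|\le0.45\|u\|$. ∎

The next lemma shows that the winner can always make an insertion.

**Lemma 5.** *Consider a step of Algorithm 2 in which the builder has a strategy $\rho$ with $\ell(\rho)\le1/20$. Then $M^\dagger M\succeq s^2P$, where $P$ projects onto $[Z_t\le a]\otimes[Z'\le4a]$.*

*Proof:* Let $\mathcal S=[Z'\le b]$, and define two maps on $\mathcal S$ by
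$$L_0u=u\otimes|\rho\rangle,\qquad L=F(Z';b)\,KL_0.$$
The map $L_0$ is an isometry, and $F(Z';b)L_0=L_0$. Lemma 3 thus gives $\|L-L_0\|\le0.45$. In particular, $L^\dagger L\succeq I/4$.

We check that $L$ satisfies (5). Let $\chi\in\mathcal S\otimes\mathsf Y$ be a unit vector, where $\mathsf Y$ is the probe of the builder's pool. Put $x=L\chi\ne0$ and $y=L_0\chi$. The unit vector $y$ is within $0.45$ of the complex line through $x$. This distance is the sine of the angle between the two lines, so $x/\|x\|$ is also within $0.45$ of the line through $y$. We can therefore write
$$x/\|x\|=cy+e,\qquad |c|\le1,\quad\|e\|\le0.45.$$
Since $\|G_{t+1}^{1/2}y\|^2\le\ell(\rho)$, it follows that
$$\|G_{t+1}^{1/2}x\|^2\le\big(1/\sqrt{20}+0.45\big)^2\|x\|^2\le0.46\,\|x\|^2.$$
This is (5).

Now let $u$ be any vector of the two pools, and put $u_1=[F(Z_t;a)\otimes F(Z';4a)]u$. Then $u_1\in[Z_t\le\lambda a]\otimes\mathcal S$ and $\|u_1\|\ge\|Pu\|$. Using (10), (11) and Lemma 4 i), we obtain
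$$\|Mu\|^2\ge\frac{\|F(Z_{t+1};\lambda^2a)Lu_1\|^2}{400n^2b}\ge\frac{\|Lu_1\|^2}{2400\,Tn^2b}\ge\frac{\|Pu\|^2}{9600\,Tn^2b}.\qquad∎$$

*Proof of Theorem 2:* We establish an invariant, then correctness, then the two complexity bounds.

*The invariant.* Before every step, the exact vector lies in $[Z_t\le a]\otimes[Z'\le4a]$, whichever player is the builder. Within a stage, this is preserved because the range of $M$ lies in $[Z_{t+1}\le\lambda^3a]\otimes[Z'\le4\lambda^2a]$.

At the start of stage $j$, we have $a=2^{-j-1}d$. Since $2^{J+1}\le8\cdot10^4\,Td$, inequality (4) and the choice of $T$ give
$$Z_0\le de^{-T/1250}\le\frac1{8\cdot10^4\,T}\le a.\tag{14}$$
For $j=1$, the condition $Z'\le4a=d$ holds for every state. For $j>1$, the preceding stage ended with its pool in $[Z_T\le\lambda^{3T}2^{-j}d]$, which is exactly $[Z'\le4a]$.

*Correctness.* One of the stages $j\in\{J-1,J\}$ belongs to the loser. Suppose the exact vector were nonzero at the end of that stage. The loser's pool would then be supported on $[Z_T\le2^{-j}d]$, where $2^{-j}d\le10^{-4}/T$. By Lemma 2, the loser would have a strategy with loss at most $0.48+0.02=1/2$, contradicting (H). Hence $\psi_{JT}=0$.

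On the other hand, at every step $i$ of the winner, the invariant, Lemma 5 and Lemma 4 ii) give
$$\|\psi_{i-1}\|^2-\|\psi_i\|^2\le\nu.$$
The algorithm can err only if its first failure occurs at a step of the winner, or if it never fails. With $\eta=1/(100JT)$ in (12), the probability of error is at most
$$JT(\nu+4\eta)+\eta^2<1/3.$$

*Cost.* By (14), every threshold satisfies $\Omega(1/T)\le a\le d$. The operator $M$ consists of four filters and one proposal, so it costs $\tilde O(\sqrt{d/a})$ queries. Each step uses $M$ and its inverse $\tilde O(1+1/(s\sqrt\nu))=\tilde O(\sqrt a)$ times. A step therefore costs $\tilde O(\sqrt d)$ queries, and there are $JT=O(\log^2d)$ steps.

As before, the circuit has $w\,\mathrm{polylog}(d)$ qubits. Besides queries, it contains $\tilde O(\sqrt d)$ counter operations, controlled rotations, preparations of maximally entangled states and conditional phase shifts. Each of these takes $w\,\mathrm{polylog}(d)$ gates.

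*Lower bound.* By symmetry, assume that $d_A=d$. Given $f:\{1,\dots,d\}\to\{0,1\}$, let the referee evaluate $f$ on Alice's register and let her win exactly when the result is $1$. Then $v=1$ if $f$ takes the value $1$ somewhere, and $v=0$ otherwise. A query to this referee is one query to $f$, and deciding whether $f$ is identically zero requires $\Omega(\sqrt d)$ quantum queries [20]. ∎
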